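\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\title[The second closed geodesic]{A short proof of the existence of a
second non-contractible closed geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Rademacher and
Taimanov on the existence of two non-contractible closed geodesics.
If there were only one, a homologically nontrivial sphere in a finite
cover could be swept out by loops, and curve shortening would push these
loops into a tube around a circle. The proof does not use the
Bangert--Hingston theorem or Morse theory. It also does not need the
metric to be reversible or the fundamental group to be torsion-free.
\end{abstract}

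\maketitle

\section{Introduction}

Manifolds are smooth and connected, and \emph{closed} means compact
without boundary. Finsler metrics are smooth and strongly convex, but
need not be reversible. Riemannian metrics are a special case.

\begin{theorem}
Let $M$ be a closed manifold of dimension $n\ge2$ such that $H_1(M;\Z)$
is neither trivial nor finite cyclic. Then every Finsler metric on $M$
has two non-contractible closed geodesics with different images.
\end{theorem}

\subsection*{Previous results}
Rademacher and Taimanov \cite[Theorem~1]{RT} proved this for Riemannian
and reversible Finsler metrics, assuming also that $\pi_1(M)$ is infinite
and torsion-free. The condition $n\ge 2$ is implicit there, since the
circle is a counterexample.

Their proof reduces to the case $\pi_1(M)\cong\Z$ and then quotes the
theorem of Bangert and Hingston \cite{BH} that such a manifold has
infinitely many closed geodesics. That citation carries the difficulty.
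Bangert and Hingston run a minimax scheme in infinitely many components
of the free loop space, and must then show that the resulting critical
points are not iterates of finitely many geodesics. The later
infinitude theorems of Macarini--Mazzucchelli \cite{MM} and
Shelukhin--Zhang \cite{SZ} use the iteration theory of the Morse index
and the Bangert--Klingenberg technique.

\subsection*{What is new}
The contribution is a direct proof. We detect the second geodesic in the
\emph{ordinary homology of one finite cover of $M$}, using \emph{one} free
homotopy class. This removes the loop space fibration, the minimax
values and the whole analysis of iterates. The only estimate is the
triangle inequality for midpoints of a polygon.

The proof also gives a more general statement than
\cite[Theorem~1]{RT}, as torsion and non-reversible metrics are allowed.
For $n\ge2$ it strengthens \cite[Theorem~2(a)]{RT}, which treats
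non-reversible metrics with $b_1(M)>0$ but counts the two orientations
of one curve as distinct. We do not reprove the infinitude result of
\cite{BH}. An independent appendix treats the remaining case,
\cite[Theorem~2(b)]{RT}.

\subsection*{Credit}
The reduction to $\pi_1(M)\cong\Z$ is a shortened form of the one in
\cite{RT}. The idea of studying $t^m-1$ on the first nonzero higher
homotopy group, where $t$ generates $\pi_1(M)$, comes from \cite{BH};
Lemma~\ref{sphere} is a homological version of it. Contreras and
Mazzucchelli \cite{CM} use the lemmas of \cite{BH} to obtain families of
loops that cannot be pushed into a tube. Spherical homology classes are
used in \cite{SZ}. Lemma~\ref{shorten} is a form of Birkhoff's curve
shortening \cite{Bi}; for the midpoint map in a Finsler setting, see
\cite{BI}. No result of these papers is assumed.

\subsection*{Background used}
Besides elementary algebra and topology, including the Hurewicz theorem
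and Hilbert's basis theorem, we use these classical facts about a closed
Finsler manifold with distance $d$ (see \cite[Chapters 6 and 8]{BCS}).
\begin{itemize}
\item A shortest path of constant speed is a smooth geodesic. There is
$r>0$ such that, for $d(x,y)\le r$, the shortest path from $x$ to $y$ is
unique and depends continuously on $(x,y)$.
\item Length attains its minimum in each nontrivial free homotopy class,
and also among all non-contractible loops, if there are any. The
minimizers are closed geodesics.
\end{itemize}
Homology has integer coefficients throughout.

\section{A sphere in a finite cover}

\begin{lemma}\label{sphere}
Let $M$ be a closed manifold of dimension $n\ge2$ with
$\pi_1(M)\cong\Z$. Then there are a finite cover $N$ of $M$, an integer
$k\ge2$, and a nonzero class $\sigma\in H_k(N)$ represented by a map
$S^k\to N$.
\end{lemma}

\begin{proof}
Let $X$ be the universal cover, let $t$ generate the deck group, and put
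$M_m=X/\langle t^m\rangle$ for $m\ge1$. Lift a finite triangulation of
$M$. The simplicial chain groups of $X$ are finitely generated free
modules over the Noetherian domain $R=\Z[t,t^{-1}]$, and
$C_*(M_m)=C_*(X)/(t^m-1)C_*(X)$. Hence each $H_j(X)$ is a finitely
generated $R$-module, and there are exact sequences
\begin{equation}\label{exact}
H_j(X)\xrightarrow{\;t^m-1\;}H_j(X)\longrightarrow H_j(M_m)
\longrightarrow H_{j-1}(X).
\end{equation}
Since $t^2$ preserves orientation, $H_n(M_2)\neq0$. So $H_n(X)$ or
$H_{n-1}(X)$ is nonzero. Let $k\ge1$ be least with $H_k(X)\ne0$. As $X$
is simply connected, $k\ge2$, and by the Hurewicz theorem every class in
$H_k(X)$ is represented by a sphere.

The nonzero finitely generated module $H_k(X)$ has a simple quotient
$K=R/\mathfrak m$, where $\mathfrak m$ is a maximal ideal. The field $K$
is finite.\footnote{This is standard. The image $\tau$ of $t$ is
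algebraic over the prime field, because a Laurent polynomial ring is not
a field. In positive characteristic this makes $K$ finite. In
characteristic zero, $\tau$ and $\tau^{-1}$ would be integral over some
$\Z[1/b]$. Then $\mathbb Q\subset K$ would be integral over $\Z[1/b]$,
which is false.}
Thus $t^m=1$ in $K$ for some $m\ge1$, so $t^m-1$ is not surjective on
$H_k(X)$. By \eqref{exact}, some class in $H_k(X)$ has nonzero image
$\sigma$ in $H_k(M_m)$. Take $N=M_m$.
\end{proof}

\section{Shortening by midpoints}

\begin{lemma}\label{shorten}
Let $\alpha$ be a nontrivial free homotopy class in a closed Finsler
manifold $N$. Suppose that all closed geodesics in $\alpha$ have the same
length $L$ and lie in an open set $U\subset N$. Let $Z$ be a compact
manifold, and let $f\colon S^1\times Z\to N$ be a continuous map whose
loops $f(\cdot,z)$ all belong to $\alpha$. Then $f$ is homotopic to a map
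into $U$.
\end{lemma}

\begin{proof}
Let $P\subset N^q$ be the set of closed geodesic polygons
$p=(x_i)_{i\in\Z/q}$ in the class $\alpha$ with edge lengths
$\ell_i=d(x_i,x_{i+1})\le r$. We view $p$ as a loop that traverses its
$i$th edge at constant speed during $[i/q,(i+1)/q]$. Nearby polygons are
homotopic, so $P$ is compact. For large $q$, the polygons with vertices
$f(i/q,z)$ are defined and uniformly close to the loops $f(\cdot,z)$.
Fix such a $q$. After a homotopy, $f$ is given by a continuous map
$Z\to P$.

For $0\le s\le\frac12$, let $D_s$ move each vertex $x_i$ the fraction $s$
of the way along its edge to $x_{i+1}$. The distance from each new vertex
to the next is at most $(1-s)\ell_i+s\ell_{i+1}\le r$. So
$D_s\colon P\to P$ is a homotopy from the identity to the midpoint map
$D=D_{1/2}$. For $E(p)=\sum_i\ell_i^2$ we get
\[
E(Dp)\le\sum_i\Bigl(\frac{\ell_i+\ell_{i+1}}2\Bigr)^2
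      =E(p)-\frac14\sum_i(\ell_i-\ell_{i+1})^2\le E(p).
\]
If $E(Dp)=E(p)$, then all $\ell_i$ are equal, and $p$ is a shortest path
from each midpoint to the next, so it has no corners. Therefore
\begin{equation}\label{equal}
E(Dp)\ge E(p)\ \Longrightarrow\
p\text{ is a closed geodesic and }E(Dp)=E(p)=L^2/q.
\end{equation}

The compact sets $D^j(P)$ decrease to a nonempty compact set $A$ with
$D(A)\subset A$. In fact $D(A)=A$: for $p\in A$, the compact sets
$D^{-1}(p)\cap D^j(P)$ are nested and nonempty. So we can choose
$p_-,p_+\in A$ such that $E|_A$ is minimal at $p_-$ and maximal at
$Dp_+$. Then \eqref{equal} applies to both $p_-$ and $p_+$, and the
minimum and maximum both equal $L^2/q$. Thus $E$ is constant on $A$.
By \eqref{equal} again, $A$ consists of closed geodesics.

The polygons lying in $U$ therefore form an open neighbourhood of $A$ in
$P$. By compactness it contains $D^j(P)$ for some $j$. Since $D^j$ is
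homotopic to the identity, the lemma follows.
\end{proof}

\section{Proof of the theorem}

Since $H_1(M)\ne0$, there is a shortest non-contractible loop $c$. It is
a closed geodesic. It is also simple, because a self-intersection would
split it into two shorter loops, at least one of them non-contractible.
So its image $C$ is an embedded circle. Suppose, for a contradiction,
that every non-contractible closed geodesic lies in $C$.

\smallskip
\emph{Step 1: $c$ generates $\pi_1(M)\cong\Z$.}
Every nontrivial free homotopy class contains a closed geodesic, so every
element of $\pi_1(M)$ is conjugate to a power of $a=[c]$. Hence the image
of $a$ generates $H_1(M)$, and by hypothesis it has infinite order.
A conjugate of $a^j$ is then null-homologous only if $j=0$. So
$\pi_1(M)\to H_1(M)$ is injective, and
$\pi_1(M)=\langle a\rangle\cong\Z$.

\smallskip
\emph{Step 2: pass to the cover.}
Take $N$, $k$ and $\sigma$ from Lemma~\ref{sphere}, and lift the metric
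to $N$. By Step~1, the preimage of $C$ is a single embedded circle $C'$,
and a loop $\gamma$ going once around $C'$ generates $\pi_1(N)\cong\Z$.
Let $\alpha$ be the free homotopy class of $\gamma$.

A closed geodesic in $\alpha$ projects to a non-contractible closed
geodesic of $M$, so it lies in $C'$. Being an immersion of degree one, it
goes exactly once around $C'$, in the direction of $\gamma$. All closed
geodesics in $\alpha$ thus have the same length. So Lemma~\ref{shorten}
applies to $\alpha$ and a tubular neighbourhood $U$ of $C'$.

\smallskip
\emph{Step 3: sweep out the sphere.}
Parametrize $\gamma$ so that it rests at a point $x$ during an arc
$J\subset S^1$. On $Q=S^1\times S^{k-1}$ put
$f_0(\theta,z)=\gamma(\theta)$. Choose a small closed $k$-ball
$B\subset J\times S^{k-1}$ that misses some circle $S^1\times\{z_0\}$.
Represent $\sigma$ by a map $g\colon(B,\partial B)\to(N,x)$, and define
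$f\colon Q\to N$ to be $g$ on $B$ and $f_0$ elsewhere. Since $f_0$ maps
into a circle and $k\ge2$,
\[
f_*[Q]=(f_0)_*[Q]+\sigma=\sigma\neq0 .
\]
On the other hand, $f(\cdot,z_0)=\gamma$ and $S^{k-1}$ is connected, so
all loops $f(\cdot,z)$ belong to $\alpha$. By Lemma~\ref{shorten}, $f$ is
homotopic to a map into $U$. As $H_k(U)\cong H_k(S^1)=0$, this gives
$f_*[Q]=0$, a contradiction. \qed

\begin{example}
The class $\sigma$ may be torsion and may appear only in a proper cover.
Regard $S^3$ as the unit quaternions, and let $M$ be the mapping torus of
the diffeomorphism $(x,y)\mapsto(xyx,yx)$ of $S^3\times S^3$. Here $k=3$,
and $t$ acts on $H_3(X)=\Z^2$ by
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.
Since $\det(t-1)=-1$ and $\det(t^2-1)=-5$, sequence \eqref{exact} gives
$H_3(M)=0$ and $H_3(M_2)=\Z/5$.
\end{example}

\appendix
\section{The hyperbolic case}

This appendix is not used above. Theorem~2(b) of \cite{RT} states:
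\emph{if $M$ is closed, $\pi_1(M)\neq1$, and all closed geodesics of a
non-reversible Finsler metric on $M$ are hyperbolic, then there are two
non-contractible closed geodesics that are not positive iterates of one
closed curve.} The proof there quotes a multiplicity theorem of Ballmann,
Thorbergsson and Ziller \cite{BTZ}. One can keep the group theory of
\cite{RT} and replace that citation by two basic facts of Morse theory
(see \cite{Bo}, and \cite{Ra} for the Finsler setting).
\begin{enumerate}
\item[(i)] Each iterate $c^j$ of a hyperbolic closed geodesic $c$ is
nondegenerate, of index $j\cdot\operatorname{ind}(c)$.
\item[(ii)] If all closed geodesics in a nontrivial component of the free
loop space are nondegenerate of index $0$, then the inclusion of the
union of their critical circles into that component is a weak homotopy
equivalence. In particular there is exactly one such circle.
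\end{enumerate}

\begin{proof}
Let $c$ be a shortest non-contractible loop and $a=[c]$. Then $c$ is
simple and has index $0$. Suppose that every non-contractible closed
geodesic is, up to rotation, some $c^j$ with $j\ge1$. By (i) and (ii),
every nontrivial element of $\pi_1(M)$ is conjugate to $a^j$ for
\emph{exactly one} $j\ge1$. So $a$ has infinite order, and $\pi_1(M)$ is
torsion-free.

Let $a^{-1}$ be conjugate to $a^j$, with $j\ge1$. Then $a$ is conjugate
to $a^{j^2}$, so $j=1$. Thus $bab^{-1}=a^{-1}$ for some $b\ne1$. Since
$b^2$ commutes with $a$, it is traced by the base point during a free
homotopy from $c$ to itself. By (ii), this loop of loops is homotopic to
a loop of rotations of $c$. Hence $b^2=a^l$ for some $l\in\Z$.
Conjugating by $b$ gives $a^l=a^{-l}$. So $l=0$ and $b^2=1$,
a contradiction.
\end{proof}

\end{document}
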